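\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal chromatic bounds for resurgence]{Optimal chromatic bounds for the resurgence of squarefree monomial ideals}
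\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the cover ideal of a hypergraph with chromatic number $\chi$, and let $h$ be the big height of $J$. We determine all the containments $J^{(s)}\subset J^r$ that are forced by $h$ and $\chi$. In particular, the resurgence of $J$ is at most $\max\{h-1,\,h-h/\chi\}$. This bound is optimal for every $h$ and $\chi$, and we characterize when it is attained. We compute the asymptotic resurgence of $J$, in terms of fractional chromatic numbers, whenever it is at least $h-1$. We also show that for $h\geq 3$ the resurgence in the same range is not determined by the $k$-fold chromatic numbers.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the extent to which a coloring of a hypergraph controls the symbolic powers of its cover ideal. Let $I$ be a radical ideal in a regular ring $R$. Its symbolic powers are the ideals $I^{(s)}=\bigcap_{P\in\operatorname{Ass}(R/I)}(I^sR_P\cap R)$, and the \textit{containment problem} asks for which pairs $(s,r)$ one has $I^{(s)}\subset I^r$. Let $h$ be the \textit{big height} of $I$, that is, the largest height of an associated prime. The basic result is the containment $I^{(hr)}\subset I^r$, \cite{ELS,HH,MS}. Harbourne proposed the sharper containment $I^{(hr-h+1)}\subset I^r$, which fails in general but holds for squarefree monomial ideals, see \cite{CEHH}. Grifo asked in \cite[Question 2.2]{G20} whether, for a given $C$, there is an $N$ such that
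\begin{equation}\label{eq-grifo}
I^{(hr-C)}\subset I^r\quad\text{for all } r\geq N.
\end{equation}
This question is closely tied to the \textit{resurgence} of Bocci and Harbourne \cite{BH} and the \textit{asymptotic resurgence} of Guardo, Harbourne and Van Tuyl \cite{GHV}:
\[
\rho(I)=\sup\Big\{\frac sr : I^{(s)}\not\subset I^r\Big\},\qquad
\rho_a(I)=\sup\Big\{\frac sr : I^{(sm)}\not\subset I^{rm}\text{ for all } m\gg0\Big\}.
\]
Bisui, H\`a and Mahato \cite{BHM} have recently shown that $\rho(I)<h$ whenever $h\geq2$, so that an $N$ as in \eqref{eq-grifo} always exists. It remains to understand how small $N$ can be taken and how far $\rho(I)$ lies below $h$.

For a squarefree monomial ideal in $n$ variables, DiPasquale and Drabkin proved that $\rho_a(I)\leq h-\frac1n$, \cite[Corollary 4.20]{DD}. Jayanthan, Kumar and Mukundan regarded such an ideal as the cover ideal $J(\HH)$ of a hypergraph $\HH$ and replaced $n$ by the chromatic number $\chi(\HH)$. They proved in \cite[Theorem 1.1]{JKM} that
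\begin{equation}\label{eq-jkm}
J(\HH)^{(hr-h)}\subset J(\HH)^r\ \text{ for } r\geq\chi(\HH),\qquad
\rho_a(J(\HH))\leq h-\frac1{\chi(\HH)}.
\end{equation}
For a graph $G$, which is the case $h=2$, they also found a value of $N$ for every $C$ and proved that $\rho(J(G))\leq 2-\frac{2}{\chi(G)}$, \cite[Theorem 1.2]{JKM}.

On the asymptotic side, more can be extracted from the combinatorial literature. By the work of DiPasquale, Francisco, Mermin and Schweig \cite[Section 2]{DFMS}, $\rho_a(J(\HH))$ is the largest ratio between the integral and the fractional optimum of a weighted vertex cover problem on $\HH$. Aharoni, Holzman and Krivelevich \cite{AHK} bounded such ratios for colorable hypergraphs (see \cite{Kri} for the weighted setting), and in the present language their bound reads $\rho_a(J(\HH))\leq\max\{h-1,h-h/\chi(\HH)\}$. A statement of this kind concerns the integral closures of the powers. It does not by itself give \eqref{eq-grifo} with an $N$ that depends only on $h$, $\chi(\HH)$ and $C$, nor the same bound for $\rho$. Indeed, $\rho$ can exceed $\rho_a$ for squarefree monomial ideals, \cite[Section 3]{DFMS}.

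Our first result gives the best possible $N$ for all values of the parameters. Since \eqref{eq-grifo} holds with $N=1$ for squarefree monomial ideals when $C<h$, it lists all the containments that follow from the big height and the chromatic number.

\begin{theorem}[Theorem \ref{optimal-N}]\label{intro-1}
Let $h,q\geq2$ and $C\geq h$ be integers, and set
\[
N(h,q,C)=\begin{cases}
C+q-h&\text{if } q\leq h,\\
C+(q-h)\lfloor C/h\rfloor&\text{if } q\geq h.
\end{cases}
\]
\begin{enumerate}
\item If $J(\HH)$ has big height $h$ and $\chi(\HH)\leq q$, then $J(\HH)^{(hr-C)}\subset J(\HH)^r$ for all $r\geq N(h,q,C)$.
\item There is an $h$-uniform hypergraph of chromatic number $q$ for which this containment fails for every $1\leq r<N(h,q,C)$.
\end{enumerate}
\end{theorem}

The containment in \eqref{eq-jkm} is the case $C=h$, and those of \cite[Theorem 1.2]{JKM} are the case $h=2$. We obtain Theorem \ref{intro-1} from a more general statement, which is also exact, about colorings in which no edge has more than $p$ vertices of one color, where $h/2\leq p<h$, (Theorem \ref{exact-p}). One consequence is that for a squarefree monomial ideal the single containment $I^{(h)}\subset I^2$ implies $I^{((h-1)(r-1)+1)}\subset I^r$ for all $r$, (Corollary \ref{single}).

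Next, we obtain the optimal bound for the resurgence itself. Here $\chi_f$ denotes the fractional chromatic number (see Section 2 for the definitions).

\begin{theorem}[Theorem \ref{res-bound}, Corollary \ref{res-optimal}]
Let $\HH$ be a hypergraph and let $h$ be the big height of $J(\HH)$. Then
\[
\rho(J(\HH))\leq\max\Big\{h-1,\ h-\frac{h}{\chi(\HH)}\Big\},
\]
and no smaller function of $h$ and $\chi(\HH)$ is an upper bound. If $\HH$ is $h$-uniform, then equality holds if and only if $\chi_f(\HH)=\chi(\HH)\geq h$.
\end{theorem}

It is then natural to ask for the exact values for a given hypergraph. For graphs one has $\rho_a(J(G))=2-2/\chi_f(G)$. This is a theorem of Singh on integrality gaps \cite{Singh}, and it also follows from \cite[Theorem 3.12]{DFMS}, \cite[Theorem 4.6]{Wald} and Villarreal's duality theorem \cite{Vil}. We extend it to every big height.

\begin{theorem}[Theorem \ref{asym-formula}, Proposition \ref{asym-sharp}]
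Let $h$ be the big height of $J(\HH)$, and let $\theta$ be the largest fractional chromatic number of an $h$-uniform induced subhypergraph of $\HH$.
\begin{enumerate}
\item If $\theta\geq h$, then $\rho_a(J(\HH))=h-h/\theta$.
\item If $\theta<h$, then $\rho_a(J(\HH))<h-1$. The constant $h-1$ cannot be lowered, even when $\theta$ is arbitrarily close to its least possible value $h/(h-1)$.
\end{enumerate}
\end{theorem}

Dually, this computes the asymptotic resurgence of an equigenerated squarefree monomial ideal from its Waldschmidt constant in the corresponding range, (Corollary \ref{edge-ideals}). One might hope for a similar formula for $\rho(J(\HH))$, with the $k$-fold chromatic numbers $\chi_k(\HH)$ in place of $\chi_f(\HH)$. Our last result rules this out.

\begin{theorem}[Theorem \ref{no-formula}]
For every $h\geq3$ there are $h$-uniform hypergraphs $\HH_1$ and $\HH_2$ such that $\chi_k(\HH_1)=\chi_k(\HH_2)$ for all $k$, but $h-1<\rho(J(\HH_1))<\rho(J(\HH_2))$.
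\end{theorem}

To factor a monomial into vertex covers, we compare its exponents with thresholds whose sum along each edge is small. This idea is due to Lov\'asz \cite{Lov}, who used it for $h$-partite hypergraphs, and it was developed for colorable hypergraphs in \cite{AHK}. What we add is a system of integer thresholds attached to an arbitrary sequence of independent sets. For a coloring, this system turns out to be optimal for each individual $r$.

Section 2 fixes the notation and contains two elementary lemmas. The containments are proved in Section 3. Section 4 treats the asymptotic resurgence, and Section 5 treats the resurgence.

\section{Preliminaries}

We first recall the combinatorial notions that we need, and then translate membership in ordinary and symbolic powers into these terms. We write $[n]=\{1,\ldots,n\}$.

A \textbf{hypergraph} $\HH$ consists of a finite vertex set $V$ and a nonempty set $E(\HH)$ of subsets of $V$, called edges. We assume that every edge has at least two vertices and that no edge contains another. The \textbf{rank} of $\HH$ is the largest size of an edge, and $\HH$ is \textbf{$h$-uniform} if all edges have size $h$. For $W\subset V$, the \textbf{induced subhypergraph} $\HH[W]$ has vertex set $W$, and its edges are the edges of $\HH$ contained in $W$. Calling $\HH[W]$ uniform includes the assumption that it has an edge.

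A set of vertices is a \textbf{vertex cover} if it meets every edge, and is \textbf{independent} if it contains no edge. These two kinds of sets are complements of each other. The \textbf{$k$-fold chromatic number} $\chi_k(\HH)$ is the least length of a list of independent sets, with repetitions allowed, such that every vertex lies in at least $k$ of them. The \textbf{chromatic number} is $\chi(\HH)=\chi_1(\HH)$. The \textbf{fractional chromatic number} is $\chi_f(\HH)=\min_k\chi_k(\HH)/k$; the minimum exists because it is the value of a rational linear program.

\begin{notation}
If $\HH$ has rank $h$, then $\chi^*(\HH)$ and $\chi_f^*(\HH)$ denote the largest values of $\chi$ and $\chi_f$ on the $h$-uniform induced subhypergraphs of $\HH$. An edge of size $h$ induces such a subhypergraph. Hence
\[
\frac{h}{h-1}\leq\chi_f^*(\HH)\leq\chi^*(\HH)\leq\chi(\HH).
\]
If $\HH$ is uniform, then $\chi^*(\HH)=\chi(\HH)$ and $\chi_f^*(\HH)=\chi_f(\HH)$.
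\end{notation}

Let $\kk$ be a field and $R=\kk[x_v: v\in V]$. The \textbf{cover ideal} of $\HH$ is $J(\HH)=\bigcap_{e\in E(\HH)}P_e$, where $P_e=(x_v:v\in e)$. It is generated by the squarefree monomials supported on vertex covers, its big height is the rank of $\HH$, and $J(\HH)^{(s)}=\bigcap_eP_e^s$. We put $J(\HH)^{(s)}=R$ for $s\leq0$. Every squarefree monomial ideal of big height at least two is the product of a cover ideal and a monomial in other variables. That monomial has no effect on the containment problem, so nothing is lost by working with cover ideals.

For $a\in\RR^V$ and $e\subset V$, write $a(e)=\sum_{v\in e}a_v$. Let $\one_\Gamma$ be the indicator vector of $\Gamma\subset V$, and let $\one=\one_V$. The following statements are immediate from the description above. The case $k=1$ of (3) appears in \cite[Theorem 3.2]{FHV}; see \cite{BFGMT} for an earlier use of colorings to produce failures of containment.

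\begin{obs}\label{member}
Let $J=J(\HH)$ and $a\in\ZZ_{\geq0}^V$.
\begin{enumerate}
\item $x^a\in J^{(s)}$ if and only if $a(e)\geq s$ for every edge $e$.
\item $x^a\in J^r$ if and only if there are $r$ vertex covers such that each $v$ lies in at most $a_v$ of them. Equivalently, there are $r$ independent sets such that each $v$ lies in at least $r-a_v$ of them.
\item For $1\leq k\leq r$, we have $x^{(r-k)\one}\in J^r$ if and only if $\chi_k(\HH)\leq r$. In particular, if $\HH$ is $h$-uniform and $\chi_k(\HH)>r$, then $J^{(hr-hk)}\not\subset J^r$.
\end{enumerate}
\end{obs}

The first part of the next lemma is well known, see \cite{DFMS,JKM}. The second part reduces our questions to uniform hypergraphs.

\begin{lemma}\label{reduction}
Let $\HH$ have rank $h$, and let $s,r\geq1$.
\begin{enumerate}
\item If $J(\HH)^{(s)}\subset J(\HH)^r$, then the same containment holds for every induced subhypergraph that has an edge.
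\item Suppose that $s>(h-1)(r-1)$. If the containment holds for every $h$-uniform induced subhypergraph, then it holds for $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $x^a\in J(\HH[W])^{(s)}$, put $a_v=s$ for $v\notin W$. The resulting monomial is in $J(\HH)^{(s)}\subset J(\HH)^r$. Now intersect the corresponding $r$ vertex covers with $W$.

(2) Let $x^a\in J(\HH)^{(s)}$ and $W=\{v:a_v<r\}$. An edge $e\subset W$ satisfies $|e|(r-1)\geq s$, and so $|e|=h$. Thus $\HH[W]$ is $h$-uniform or has no edges. In either case it has $r$ vertex covers such that each $v\in W$ lies in at most $a_v$ of them. Adding $V\setminus W$ to each of these covers shows that $x^a\in J(\HH)^r$.
\end{proof}

The \textbf{symbolic polyhedron} \cite{CEHH} and the \textbf{Newton polyhedron} of $J=J(\HH)$ are
\begin{align*}
\SP(J)&=\{a\in\RR_{\geq0}^V: a(e)\geq1\text{ for all } e\in E(\HH)\},\\
\NP(J)&=\operatorname{conv}\{\one_\Gamma:\Gamma\text{ is a vertex cover}\}+\RR_{\geq0}^V.
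\end{align*}
We need the following simple case of the results in \cite{DFMS,DD}.

\begin{lemma}\label{finite}
Let $0<\lambda<\lambda'$ and suppose that $\lambda\SP(J)\subset\NP(J)$. Then only finitely many pairs $(s,r)$ with $s/r\geq\lambda'$ satisfy $J^{(s)}\not\subset J^r$. In particular, $\rho_a(J)\leq\lambda$.
\end{lemma}

\begin{proof}
Let $M$ be the number of vertex covers. If $x^a\in J^{(s)}$, then $a\geq\sum_\Gamma c_\Gamma\one_\Gamma$ for some $c_\Gamma\geq0$ with sum $s/\lambda$. Rounding each $c_\Gamma$ down gives $x^a\in J^r$ whenever $r\leq s/\lambda-M$. Hence the pairs in question satisfy $\lambda'r\leq s<\lambda(r+M)$, which bounds both $r$ and $s$.
\end{proof}

\section{Containments for cover ideals of hypergraphs}

In this section we prove Theorem \ref{intro-1}. Call a set $A$ of vertices \textbf{$p$-sparse} if $|A\cap e|\leq p$ for every edge $e$. In an $h$-uniform hypergraph, the $(h-1)$-sparse sets are exactly the independent sets. All our containments come from the following result.

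\begin{theorem}\label{sequence}
Let $\HH$ have rank $h$, and let $1\leq p\leq h-1$. Let $A_1,A_2,\ldots$ be $p$-sparse sets and $n_1,n_2,\ldots$ be positive integers such that, for each $j$, every vertex lies in at least $j$ of the sets $A_1,\ldots,A_{n_j}$. Then $J(\HH)^{(s)}\subset J(\HH)^r$ provided that
\begin{equation}\label{eq-seq}
s>p(r-j)+(h-p)\min\{r-j,\ n_j-j-1\}\quad\text{for all } j\in[r].
\end{equation}
\end{theorem}

\begin{proof}
Counting incidences with an edge of size $h$ gives $pn_j\geq hj$. Hence $n_j>j$ for all $j$. For $v\in V$ and $i\in[r]$, let $t_v(i)$ be the number of indices $\ell<i$ with $v\in A_\ell$, and define
\[
f_v(i)=\begin{cases}
r-1-t_v(i)&\text{if } v\in A_i,\\
i-1-t_v(i)&\text{if } v\notin A_i.
\end{cases}
\]
As $i$ runs from $1$ to $r$, the indices with $v\in A_i$ receive the values $r-1,r-2,\ldots$ in turn, and the other indices receive the values $0,1,\ldots$ in turn. Therefore $f_v$ is a bijection from $[r]$ to $\{0,\ldots,r-1\}$.

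\medskip\noindent
\textbf{Claim:} $\sum_{v\in e}f_v(i)<s$ for every edge $e$ and every $i\in[r]$.

\medskip
Let $j$ be the least positive integer with $n_j\geq i$. Then $j\leq i\leq r$. If $j>1$, then $n_{j-1}<i$. So in all cases $t_v(i)\geq j-1$, and hence $f_v(i)\leq r-j$, for every vertex $v$. If $v\notin A_i$, then $f_v(i)+1$ is the number of indices $\ell\leq i$ with $v\notin A_\ell$. Since $i\leq n_j$, this number is at most $n_j-j$. Thus $f_v(i)\leq\mu$ for $v\notin A_i$, where $\mu=\min\{r-j,n_j-j-1\}$. As $0\leq\mu\leq r-j$, we get
\[
\sum_{v\in e}f_v(i)\leq|e|\,\mu+|e\cap A_i|\,(r-j-\mu)\leq h\mu+p(r-j-\mu).
\]
The right hand side is less than $s$ by \eqref{eq-seq}. This proves the claim.

Now let $x^a\in J(\HH)^{(s)}$, and set $\Gamma_i=\{v:f_v(i)<a_v\}$ for $i\in[r]$. Since $a(e)\geq s$ for every edge $e$, the claim shows that each $\Gamma_i$ is a vertex cover. Since $f_v$ is a bijection, $v$ lies in exactly $\min\{a_v,r\}$ of these covers. Hence $x^a\in J(\HH)^r$.
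\end{proof}

\begin{corollary}\label{slope}
In the situation of Theorem \ref{sequence}, let $\theta>0$ be a real number and put $\lambda=\max\{p,h-h/\theta\}$.
\begin{enumerate}
\item If $n_j\leq\theta j+1$ for all $j$, then $\rho(J(\HH))\leq\lambda$.
\item If $n_j<\theta j+1$ for all $j$, then $J(\HH)^{(s)}\subset J(\HH)^r$ whenever $s\geq\lambda r$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $j>r/\theta$, then the right hand side of \eqref{eq-seq} is at most $h(r-j)<\lambda r$. If $j\leq r/\theta$, then it is at most $p(r-j)+(h-p)(\theta-1)j$, and strictly less in case (2). This expression is linear in $j$. It equals $pr$ at $j=0$ and $(h-h/\theta)r$ at $j=r/\theta$, so it is at most $\lambda r$. Both assertions now follow from Theorem \ref{sequence}.
\end{proof}

When the sequence comes from a coloring, Theorem \ref{sequence} cannot be improved for any $r$.

\begin{theorem}\label{exact-p}
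Let $h,q\geq2$, $h/2\leq p\leq h-1$ and $s,r\geq1$ be integers. The following are equivalent.
\begin{enumerate}
\item $J(\HH)^{(s)}\subset J(\HH)^r$ for every hypergraph $\HH$ of rank $h$ whose vertex set is a union of $q$ sets that are $p$-sparse.
\item $s>p(r-j)+(h-p)\min\{r-j,\ (q-1)j-1\}$ for all $j\in[r]$.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (2) implies (1), repeat the $q$ sets periodically and apply Theorem \ref{sequence} with $n_j=qj$.

For the converse, take disjoint sets $V_1,\ldots,V_q$, each of size $M\geq p2^r$. Let $\mathcal K_M$ be the $h$-uniform hypergraph whose edges are all sets formed by $p$ vertices of $V_c$ and $h-p$ vertices of $V_{c'}$, for some $c<c'$. Each $V_c$ is $p$-sparse because $h-p\leq p$. Suppose that (2) fails for some $j$, and put $\mu=\min\{r-j,(q-1)j-1\}$. Define $a_v=\mu$ for $v\in V_q$, and $a_v=r-j$ for all other vertices. Every edge satisfies $a(e)\geq p(r-j)+(h-p)\mu\geq s$. Thus $x^a\in J(\mathcal K_M)^{(s)}$.

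Assume that $x^a\in J(\mathcal K_M)^r$. Then there are independent sets $B_1,\ldots,B_r$ such that $T_v=\{i:v\in B_i\}$ has at least $r-a_v$ elements for each $v$. By the pigeonhole principle, each $V_c$ contains $p$ vertices with the same set $T_v$, which we denote by $T^{c}$. If $i\in T^{c}\cap T^{c'}$ with $c<c'$, then $B_i$ contains an edge. So $T^1,\ldots,T^q$ are pairwise disjoint subsets of $[r]$, and
\[
r\geq\sum_{c=1}^q|T^c|\geq(q-1)j+r-\mu\geq r+1,
\]
which is a contradiction. Hence (1) fails for $\mathcal K_M$.
\end{proof}

We now specialize to $p=h-1$. Let $N(h,q,C)$ be as in Theorem \ref{intro-1}.

\begin{theorem}\label{optimal-N}
Let $h,q\geq2$ and $C\geq h$ be integers.
\begin{enumerate}
\item If $\HH$ has rank $h$ and $\chi^*(\HH)\leq q$, then $J(\HH)^{(hr-C)}\subset J(\HH)^r$ for all $r\geq N(h,q,C)$.
\item There is an $h$-uniform hypergraph of chromatic number $q$ for which this containment fails for every $1\leq r<N(h,q,C)$.
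\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=N(h,q,C)$ and $s=hr-C$. Suppose that $s\geq1$, so that $C/h<r$. For $p=h-1$, the inequality in Theorem \ref{exact-p}(2) is
\[
hr-C>\min\{h(r-j),\ (h-1)r+(q-h)j-1\}.
\]
It holds if and only if $j>C/h$ or $r\geq C+(q-h)j$. Consequently, it holds for all $j\in[r]$ if and only if
\[
r\geq\max\big\{C+(q-h)j:1\leq j\leq\lfloor C/h\rfloor\big\}=N.
\]

(1) If $r\geq N$, then $r\geq C+2-h$, that is, $s\geq(h-1)(r-1)+1$. By Theorem \ref{exact-p}, the containment holds for every $h$-uniform induced subhypergraph of $\HH$. By Lemma \ref{reduction}(2), it holds for $\HH$.

(2) Take the hypergraph $\mathcal K_M$ of the previous proof, with $p=h-1$ and $M=hq2^N$. For $r<N$, the containment fails by that proof if $s\geq1$, and it fails trivially if $s\leq0$. Clearly $\chi(\mathcal K_M)\leq q$. In a proper coloring with at most $q$ colors, each $V_c$ has $h-1$ vertices of one color, and these colors differ for different $c$. Hence $\chi(\mathcal K_M)=q$.
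\end{proof}

The hypothesis on the chromatic number is itself equivalent to a containment. So the theorem has a purely algebraic form, in which one containment implies all the others.

\begin{corollary}\label{single}
Let $I$ be a squarefree monomial ideal of big height $h\geq2$. If $I^{(hq-h)}\subset I^q$ for some $q\geq2$, then $I^{(hr-C)}\subset I^r$ for all $C\geq h$ and $r\geq N(h,q,C)$. In particular, if $I^{(h)}\subset I^2$, then $I^{((h-1)(r-1)+1)}\subset I^r$ for all $r\geq1$.
\end{corollary}

\begin{proof}
We may assume that $I=J(\HH)$. By Lemma \ref{reduction}(1) and Observation \ref{member}(3), the hypothesis gives $\chi^*(\HH)\leq q$. Now apply Theorem \ref{optimal-N}. For the last assertion, take $q=2$ and $C=r+h-2$ when $r\geq2$.
\end{proof}

The last containment is the one that Grifo and Huneke \cite{GH} proved for ideals defining strongly $F$-regular rings.

\section{Asymptotic resurgence of cover ideals and edge ideals}

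We now turn to the asymptotic resurgence. We use a continuous version of the thresholds of Section 3, in the manner of \cite{AHK}, with a fractional coloring in place of a coloring.

\begin{lemma}\label{polyhedra}
Let $\HH$ have rank $h$, and put $J=J(\HH)$ and $\theta=\chi_f^*(\HH)$.
\begin{enumerate}
\item If $\theta\geq h$, then $(h-h/\theta)\SP(J)\subset\NP(J)$.
\item If $\theta<h$, then $\lambda_0\SP(J)\subset\NP(J)$ for some $0<\lambda_0<h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\max\{h-1,h-h/\theta\}$. Let $a\in\lambda\SP(J)$ and $W=\{v:a_v<1\}$. An edge $e\subset W$ satisfies $|e|>a(e)\geq h-1$. So $\HH[W]$ either has no edges, or is $h$-uniform with fractional chromatic number at most $\theta$. In both cases there is a random independent set $A\subset W$ that contains each $v\in W$ with probability at least $1/\theta$. After deleting vertices from $A$ at random, we may assume that all these probabilities equal $1/\theta$.

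Let $U$ be uniformly distributed on $(0,1)$ and chosen independently of $A$. For $v\in W$, define
\[
F_v=\begin{cases}
1-U/\theta&\text{if } v\in A,\\
(1-1/\theta)U&\text{if } v\notin A.
\end{cases}
\]
Each $F_v$ is uniformly distributed on $(0,1)$. The second of the two values is the smaller one, and every edge $e\subset W$ has a vertex outside $A$. Therefore
\begin{equation}\label{eq-F}
\sum_{v\in e}F_v\leq(h-1)\Big(1-\frac U\theta\Big)+\Big(1-\frac1\theta\Big)U=h-1+\Big(1-\frac h\theta\Big)U.
\end{equation}

(1) The right hand side of \eqref{eq-F} is at most $\lambda\leq a(e)$. Hence
\[
\Gamma=(V\setminus W)\cup\{v\in W:F_v\leq a_v\}
\]
is always a vertex cover. It contains $v$ with probability $\min\{a_v,1\}$. So the expectation of $\one_\Gamma$ is a point of $\NP(J)$ that is at most $a$ in each coordinate. Thus $a\in\NP(J)$.

(2) Here $\lambda=h-1$. Also $h\geq3$, because $\theta\geq h/(h-1)$. Put $\delta=1/\theta-1/h>0$. By \eqref{eq-F}, we have $\sum_{v\in e}(F_v+\delta U)\leq h-1\leq a(e)$ for every edge $e\subset W$. Hence
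\[
\Gamma=(V\setminus W)\cup\{v\in W:F_v+\delta U\leq a_v\}
\]
is always a vertex cover. Let $b\in\NP(J)$ be the expectation of $\one_\Gamma$. Then $b_v\leq\min\{a_v,1\}$ for all $v$. Suppose that $0<a_v<1$. Since $U\geq\min\{F_v,1-F_v\}$, we have $v\notin\Gamma$ whenever $F_v$ lies in a sufficiently short interval with right endpoint $a_v$. It follows that $b_v<a_v$ for every vertex $v$ with $a_v\notin\{0,1\}$.

Let $Y=\{v:a_v=1\}$. If $Y$ is empty, put $b'=b$. Otherwise, note that $\supp(a)\setminus\{y\}$ is a vertex cover for each $y\in Y$, because $a(e)\geq2$ for every edge $e$. Let $c$ be the average of the indicator vectors of these covers, so that $c_y<1$ for $y\in Y$. Put $b'=(1-\varepsilon)b+\varepsilon c$ for a small $\varepsilon>0$. In both cases $b'\in\NP(J)$, $b'$ vanishes outside $\supp(a)$, and $b'_v<a_v$ for all $v\in\supp(a)$. Thus $(1-\varepsilon')a\in\NP(J)$ for all sufficiently small $\varepsilon'>0$.

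Finally, $\SP(J)$ is the sum of $\RR^V_{\geq0}$ and the convex hull of finitely many points $w$. Applying the above to each $a=(h-1)w$ proves the assertion.
\end{proof}

\begin{theorem}\label{asym-formula}
Let $\HH$ have rank $h$, and put $\theta=\chi_f^*(\HH)$. Then $\rho_a(J(\HH))\geq h-h/\theta$. Moreover:
\begin{enumerate}
\item If $\theta\geq h$, then $\rho_a(J(\HH))=h-h/\theta$.
\item If $\theta<h$, then $\rho_a(J(\HH))<h-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\HH'$ be an $h$-uniform induced subhypergraph with $\chi_f(\HH')=\theta$. Let $r,k$ be positive integers with $1<r/k<\theta$. For every $m\geq1$ we have $\chi_{km}(\HH')\geq km\theta>rm$. By Observation \ref{member}(3) and Lemma \ref{reduction}(1), $J(\HH)^{(h(r-k)m)}\not\subset J(\HH)^{rm}$. Hence $\rho_a(J(\HH))\geq h-hk/r$. Letting $r/k$ tend to $\theta$ gives the lower bound. The upper bounds follow from Lemmas \ref{polyhedra} and \ref{finite}.
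\end{proof}

Recall that the Waldschmidt constant of a homogeneous ideal $I$ is $\hat\alpha(I)=\lim_s\alpha(I^{(s)})/s$, where $\alpha$ denotes the least degree of a nonzero element. The case $d=2$ of the next result is due to DiPasquale, Francisco, Mermin and Schweig, \cite[Theorem 3.12]{DFMS}.

\begin{corollary}\label{edge-ideals}
Let $I$ be a squarefree monomial ideal of height at least two, generated in a single degree $d\geq2$. If $d/\hat\alpha(I)\geq d-1$, then $\rho_a(I)=d/\hat\alpha(I)$. Otherwise, $\rho_a(I)<d-1$.
\end{corollary}

\begin{proof}
The ideal $I$ is the edge ideal of the $d$-uniform hypergraph $\HH$ whose edges are the supports of its generators. By \cite[Theorem 4.6]{Wald}, $\hat\alpha(I)=\chi_f(\HH)/(\chi_f(\HH)-1)$, and so $d/\hat\alpha(I)=d-d/\chi_f(\HH)$. By the duality theorem of \cite{Vil} together with \cite[Corollary 4.14]{DFMS}, $\rho_a(I)=\rho_a(J(\HH))$. Now apply Theorem \ref{asym-formula}.
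\end{proof}

We end the section by showing that the constant in Theorem \ref{asym-formula}(2) is the best possible.

\begin{proposition}\label{asym-sharp}
Let $h\geq3$ and $\theta>h/(h-1)$. There are $h$-uniform hypergraphs $\HH$ with $\chi(\HH)=2$ and $\chi_f(\HH)\leq\theta$ for which $\rho_a(J(\HH))$ is arbitrarily close to $h-1$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ such that $3\eta<1/h$ and $\sigma:=1/h+(h+1)\eta\leq1-1/\theta$. Fix $0<\varepsilon<1/2$ and let $n$ be large. Let $\nu$ be the probability measure on subsets of $[n]$ under which each element is included independently with probability $1/h$. Let $X$ be the family of subsets whose size differs from $n/h$ by at most $\eta n$. For large $n$ we have $\nu(X)\geq1/2$. Let $\FF$ be the $(h-1)$-uniform hypergraph on $X$ in which $h-1$ distinct sets form an edge if their union misses at most $\sigma n$ elements of $[n]$.

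We claim that every $Z\subset X$ with $\nu(Z)\geq\varepsilon$ contains an edge of $\FF$. Let $g(S)$ be the Hamming distance from $S$ to $Z$. Adding or removing one element changes $g$ by at most $1$, so $g$ has variance at most $n$ by the Efron--Stein inequality, see \cite[Chapter 3]{BLM}. Since $g$ vanishes with probability at least $\varepsilon$, its mean is at most $\sqrt{n/\varepsilon}$. By Markov's inequality, $\nu(g>\eta n)<1/h$ for large $n$.

Now distribute the elements of $[n]$ uniformly and independently among $h$ parts $B_1,\ldots,B_h$. Each part has distribution $\nu$. So for some outcome, every $B_i$ is within distance $\eta n$ of a set $S_i\in Z$. The sets $S_i$ are distinct, because $|S_i\cap S_j|\leq2\eta n<|S_i|$ for $i\neq j$. The union of $S_1,\ldots,S_{h-1}$ misses at most $|B_h|+(h-1)\eta n\leq\sigma n$ elements. This proves the claim. It follows that $\FF$ has an edge and that $\chi_f(\FF)\geq1/(2\varepsilon)$.

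Let $\HH$ be obtained by adding to each edge $e$ of $\FF$ its own new vertex $z_e$. Then $\HH$ is $h$-uniform, and the old and the new vertices form two independent sets. Label each $S\in X$ by itself, and label $z_e$ by the complement of the union of the sets in $e$. Every label has at most $\sigma n$ elements, and the labels on each edge of $\HH$ cover $[n]$. So for each $i\in[n]$, the vertices whose labels avoid $i$ form an independent set. Every vertex lies in at least $(1-\sigma)n\geq n/\theta$ of these $n$ sets. Thus $\chi_f(\HH)\leq\theta$.

By Observation \ref{member}, a monomial in the old variables lies in $J(\HH)^{(s)}$, respectively $J(\HH)^r$, if and only if it lies in $J(\FF)^{(s)}$, respectively $J(\FF)^r$. Hence, by the lower bound in Theorem \ref{asym-formula},
\[
\rho_a(J(\HH))\geq\rho_a(J(\FF))\geq(h-1)(1-2\varepsilon).
\]
On the other hand, $\rho_a(J(\HH))<h-1$ since $\chi_f(\HH)\leq2<h$.
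\end{proof}

\section{Resurgence of cover ideals of hypergraphs}

Combining the two previous sections, we bound the resurgence and find when the bound is attained.

\begin{theorem}\label{res-bound}
Let $\HH$ have rank $h$, and put $q=\chi^*(\HH)$. Then
\[
h-\frac h{q-1}\ \leq\ \rho(J(\HH))\ \leq\ \max\Big\{h-1,\ h-\frac hq\Big\}.
\]
Equality holds on the right if and only if $\chi_f^*(\HH)=q\geq h$.
\end{theorem}

\begin{proof}
Put $J=J(\HH)$ and $\lambda=\max\{h-1,h-h/q\}$. The lower bound is trivial for $q=2$. For $q\geq3$, Observation \ref{member}(3) and Lemma \ref{reduction}(1) give $J^{(h(q-2))}\not\subset J^{q-1}$, which proves it.

Apply Corollary \ref{slope}(2), with $p=h-1$, $n_j=qj$ and $\theta=q$, to each $h$-uniform induced subhypergraph. By Lemma \ref{reduction}(2), we obtain
\begin{equation}\label{eq-boundary}
J^{(s)}\subset J^r\quad\text{whenever } s/r\geq\lambda.
\end{equation}
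Hence $\rho(J)\leq\lambda$.

If $\chi_f^*(\HH)=q\geq h$, then $\rho(J)\geq\rho_a(J)=\lambda$ by Theorem \ref{asym-formula}. Otherwise, either $\chi_f^*(\HH)<h$ or $h\leq\chi_f^*(\HH)<q$. In both cases Lemma \ref{polyhedra} provides a $\lambda_0<\lambda$ with $\lambda_0\SP(J)\subset\NP(J)$. By Lemma \ref{finite}, only finitely many pairs with $J^{(s)}\not\subset J^r$ have $s/r\geq(\lambda_0+\lambda)/2$. Each of them has $s/r<\lambda$ by \eqref{eq-boundary}. Therefore $\rho(J)<\lambda$.
\end{proof}

The next example shows that every rational number in $[h-1,h)$ is the resurgence of a cover ideal of big height $h$.

\begin{example}\label{circular}
Let $h\geq 2$ and let $\theta\geq h$ be rational. Write $\theta=n/b$ with $b\geq h-1$. An \emph{arc} is a set of $b$ consecutive elements of $\ZZ/n\ZZ$. Let $\HH$ be the hypergraph on $\ZZ/n\ZZ$ whose edges are the $h$-element sets that are not contained in an arc.

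An independent set $A$ has at most $b$ elements. This is clear if $|A|<h$. Otherwise, any two elements of $A$ lie in a common arc, and we may assume that $0\in A$. Then $A\subset\{-(b-1),\ldots,b-1\}$. Since $n\geq2b$, the set $A$ contains at most one of $i$ and $i-b$ for each $1\leq i\leq b-1$. So $|A|\leq b$, and hence $\chi_f(\HH)\geq\theta$.

The arcs $A_i=\{(i-1)b,\ldots,ib-1\}$ are independent, and the first $\lceil\theta j\rceil$ of them cover every vertex at least $j$ times. Therefore $\chi_f(\HH)=\theta$ and $\chi(\HH)=\lceil\theta\rceil$. By Corollary \ref{slope} and Theorem \ref{asym-formula},
\[
\rho(J(\HH))=\rho_a(J(\HH))=h-\frac h\theta.
\]
For $b=h-1$ the hypergraph is complete, and its resurgence was computed in \cite{LM}.
\end{example}

\begin{corollary}\label{res-optimal}
Let $h,q\geq2$. Over all hypergraphs of rank $h$ and chromatic number $q$, both $\rho(J(\HH))$ and $\rho_a(J(\HH))$ have supremum $\max\{h-1,h-h/q\}$. Each supremum is attained if and only if $q\geq h$.
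\end{corollary}

\begin{proof}
Theorem \ref{res-bound} gives the upper bound and shows that it is strict for $q<h$. For $q\geq h$, take $\theta=q$ in Example \ref{circular}. For $q<h$, take the disjoint union of a hypergraph from Proposition \ref{asym-sharp} with any $h$-uniform hypergraph of chromatic number $q$, and use Lemma \ref{reduction}(1).
\end{proof}

\begin{remark}
Corollary \ref{slope} has two further consequences.
\begin{enumerate}
\item Suppose that $\HH$ has rank $h$ and $n$ vertices. Arrange the vertices in a circle and use successive arcs of size $h-1$, which are $(h-1)$-sparse. This gives
\[
\rho(J(\HH))\leq\max\Big\{h-1,\ h-\frac{h(h-1)}n\Big\},
\]
in place of the bound $\rho_a\leq h-1/n$ of \cite{DD}. By Example \ref{circular}, equality is possible for every $n\geq h(h-1)$.
\item More balanced colorings give bounds below $h-1$. If $V$ is a union of $q$ sets that are $p$-sparse, then $\rho(J(\HH))\leq\max\{p,h-h/q\}$. For $h/2\leq p<h$ this is optimal: in Theorem \ref{exact-p}, take $j=1$ or $j=r/q$ and let $r$ tend to infinity through multiples of $q$. We do not determine the optimal containments for $p<h/2$.
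\end{enumerate}
\end{remark}

Let $\HH$ be $h$-uniform with $\chi_f(\HH)\geq h$. By the proof of Theorem \ref{asym-formula}, the powers of $\prod_vx_v$ are enough to compute $\rho_a(J(\HH))$. The failures of containment that these monomials detect are recorded by the numbers $\chi_k(\HH)$. We conclude by showing that these numbers do not determine $\rho(J(\HH))$ when $h\geq3$.

\begin{theorem}\label{no-formula}
Let $h\geq3$ and $q\geq\max\{h,5\}$. There are $h$-uniform hypergraphs $\HH_1$ and $\HH_2$, both having $\chi_k=qk$ for even $k$ and $\chi_k=qk+1$ for odd $k$, such that
\[
\rho(J(\HH_1))=h-\frac hq\qquad\text{and}\qquad\rho(J(\HH_2))\geq h-\frac{2h}{2q+1}.
\]
\end{theorem}

\begin{proof}
Put $n_k=qk$ for even $k$ and $n_k=qk+1$ for odd $k$. Note that $n_k=2\lceil5k/2\rceil+(q-5)k$.

\medskip\noindent
\textbf{Step 1: The hypergraph $\HH_1$.} Let $D$ be the disjoint union of two copies of $\ZZ/5\ZZ$ and a set of $q-5$ further points. A \emph{block} is a pair of consecutive residues in one copy of $\ZZ/5\ZZ$, or one of the further points. The vertex set of $\HH_1$ is $D\times[h]$. Its edges are the $h$-element sets whose projection to $D$ is not contained in a block. In an independent set of size at least $h$, any two elements project into a common block. Since a $5$-cycle has no triangle, the whole set then projects into a block.

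Give weight $1/2$ to the vertices over the copies of $\ZZ/5\ZZ$, and weight $1$ to the others. The total weight is $qh$. An independent set has weight at most $h$, with equality only for the full preimage of a block. Hence $\chi_k(\HH_1)\geq qk$. Equality requires a list of pairs that covers each element of $\ZZ/5\ZZ$ exactly $k$ times, which forces $k$ to be even. Thus $\chi_k(\HH_1)\geq n_k$.

On the other hand, the first $\lceil5j/2\rceil$ terms of the sequence $\{0,1\},\{2,3\},\{4,0\},\ldots$ cover $\ZZ/5\ZZ$ at least $j$ times. Interleave two such sequences with the one-point blocks and take preimages. This gives a single sequence of independent sets whose first $n_j$ terms cover every vertex at least $j$ times, for all $j$. Hence $\chi_k(\HH_1)=n_k$ and $\chi_f(\HH_1)=q$. By Corollary \ref{slope}(1) and Theorem \ref{asym-formula}, $\rho(J(\HH_1))=h-h/q$.

\medskip\noindent
\textbf{Step 2: The hypergraph $\HH_2$.} Put $n=2q$ and $r=n+1$. Let $B$ be the set of all $(c,T)$, where $c\in[q+1]$ and $T$ is a two-element subset of $[n]$, which we call a pair. For each $c$, the elements with first coordinate $c$ form a \emph{row}. For each $y\in[n]$, the elements with $y\in T$ form a \emph{star}. Call a subset of $B$ \emph{tame} if it lies in a row or in a star.

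Every set $Z\subset B$ that is not tame has a subset of size two or three that is not tame. Indeed, if two elements of $Z$ have disjoint pairs, take these two, and add an element from another row if they share a row. Otherwise, the pairs occurring in $Z$ are the three sides of a triangle. As neither coordinate is constant on $Z$, two elements of $Z$ differ in both coordinates. Take these two together with an element whose pair is the third side.

Let $\FF$ have vertex set $B\times\{1,2,4\}\times[h2^r]$, and call the middle coordinate the \emph{level} of a vertex. The edges of $\FF$ are the $h$-element sets whose levels add up to at most $2h$ and whose projection to $B$ is not tame. Preimages of rows and of stars are independent. So $\chi_1(\FF)\leq q+1$ and $\chi_2(\FF)\leq2q$, and hence $\chi_k(\FF)\leq n_k$ for all $k$. Let $\HH_2$ be the disjoint union of $\HH_1$ and $\FF$. Then $\chi_k(\HH_2)=n_k$. By Lemma \ref{reduction}(1), it remains to prove that $J(\FF)^{(hr-2h)}\not\subset J(\FF)^r$.

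\medskip\noindent
\textbf{Step 3: Consequences of a containment.} Put $a_v=r-d$ for each vertex $v$ of level $d$. Then $x^a\in J(\FF)^{(hr-2h)}$. Suppose that $x^a\in J(\FF)^r$. Then there are independent sets $A_1,\ldots,A_r$ such that each vertex of level $d$ lies in at least $d$ of them. For each $w\in B$ and each level $d$, the pigeonhole principle lets us select $h$ vertices over $(w,d)$ that lie in exactly the same sets $A_i$. Let $Z_i^d$ be the set of $w\in B$ whose selected vertices of level $d$ lie in $A_i$. Each $w\in B$ lies in $Z_i^d$ for at least $d$ values of $i$. Moreover:
\begin{enumerate}
\item[(a)] $Z_i^1\cup Z_i^2$ is tame.
\item[(b)] $Z_i^1\cup\{w\}$ is tame for every $w\in Z_i^4$.
\end{enumerate}
If one of these failed, we could lift a non-tame subset of size two or three to $h$ selected vertices in $A_i$. In case (a), we use only levels $1$ and $2$. In case (b), we use at most one vertex of level $4$ and take the others of level $1$, for a total of at most $h+3\leq2h$. In either case $A_i$ would contain an edge.

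By (a), we can choose for each $i$ a row or a star $L_i$ containing $Z_i^1\cup Z_i^2$. Each element of $B$ lies in at least two of the $L_i$. We claim that some row is never chosen. Suppose that every row is chosen. Since $r<2(q+1)$, some row is chosen exactly once. Then every pair contains a point whose star is chosen, so at least $n-1$ stars are chosen. This gives $r\geq(q+1)+(n-1)=3q$, which is false.

Let $c_0$ index a row that is never chosen, and put $Q_i=\{T:(c_0,T)\in Z_i^1\}$. Every pair belongs to some $Q_i$. If $Q_i$ is nonempty, then $L_i$ is a star, so the members of $Q_i$ have a common point. Say that a pair $T$ \emph{fits} $i$ if the members of $Q_i\cup\{T\}$ have a common point. Applying (b) to $w=(c_1,T)$, where $c_1\neq c_0$, shows that every pair fits at least four indices.

\medskip\noindent
\textbf{Step 4: A count.} Let $u$ and $m$ be the numbers of indices $i$ with $|Q_i|=0$ and $|Q_i|=1$, respectively. Each of the other $n+1-u-m$ families $Q_i$ has a unique common point. At least $u+m-1$ elements of $[n]$ are not among these points, and any pair of such elements must belong to a family of size one. Hence $\binom{u+m-1}{2}\leq m$ when $u+m\geq1$. It follows that either $u=2$ and $m\leq1$, or $u\leq1$ and $u+m\leq4$. As $n\geq10$, in both cases $u(n-1)/2+m\leq n$.

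The number of pairs that fit $i$ is $\binom n2$ if $|Q_i|=0$, it is $2n-3$ if $|Q_i|=1$, and it is $n-1$ otherwise. Summing over $i$, we obtain
\[
4\binom n2\leq(n+1)(n-1)+(n-2)\Big(\frac{u(n-1)}2+m\Big)\leq n^2-1+(n-2)n=4\binom n2-1.
\]
This contradiction shows that $x^a\notin J(\FF)^r$, and completes the proof.
\end{proof}

\end{document}
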